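\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Exact Mismatched Capacity of Polar Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest rate achievable by polar codes under successive-cancellation decoding with a wrong channel law is determined. Whenever the decoding metric is sometimes right and sometimes wrong, it equals the limit of the lower bounds of Alsan and Telatar, as they conjectured.
\end{abstract}

\section{Introduction}
Polar codes~\cite{Arikan} achieve the symmetric capacity $I(W)$ of every binary-input discrete memoryless channel (B-DMC) $W$ under successive cancellation (SC) decoding. The decoder computes likelihood ratios, and so needs to know $W$. A real receiver has only an estimate $V$ of it.

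It is therefore natural to ask for the largest rate $C_P(W,V)$ that polar codes achieve over $W$ when the SC decoder is built for $V$. Alsan~\cite{Alsan} has shown that a mismatched form $I(W,V)$ of the mutual information is a lower bound. Alsan and Telatar~\cite{AlsanTelatar} have improved it to a nondecreasing sequence of lower bounds, by applying it to the synthesized channels. They conjectured that this sequence converges to $C_P(W,V)$; see also~\cite{AlsanThesis}. What has been missing is a converse. For quantized and min-sum decoders~\cite{HassaniUrbanke,Chisnevski} one can bound the rate through the information that the messages discard. A mismatched decoder, however, may keep all the information and merely misread it.

In this paper we prove the conjecture under a nondegeneracy condition which cannot be dropped, and we find $C_P(W,V)$ in the degenerate case as well. We also obtain the block error probability up to the second term of its double exponent, and we show that even an arbitrarily small mismatch costs rate.

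\section{Problem}
Let $W$ and $V$ be channels from $\{0,1\}$ to a finite alphabet. We assume that $V(y|x)>0$ whenever $W(y|x)>0$; otherwise the decoder can meet the ratio $0/0$. The decoding metric is $\ell(y)=\ln\bigl(V(y|0)/V(y|1)\bigr)$.

Consider polar codes of length $N=2^n$ whose frozen bits are uniform, independent and known to the receiver. The SC decoder uses $\ell$ as the channel log-likelihood ratio and breaks ties with a fair coin. Let $P_e(N,R)$ be its smallest block error probability over all information sets with at least $NR$ elements. Then $C_P(W,V)$ is the supremum of the rates $R\ge0$ with $P_e(N,R)\to0$.

Let $Y$ be the output of $W$ for a uniform input $U$, and put
\[
L=(-1)^U\ell(Y),\qquad T=\tanh(L/2)\in(-1,1].
\]
Thus $T>0$ when the metric favors the transmitted bit. Let $\mu$ be the law of $T$. A prime will denote an independent copy. The two SC update rules produce the laws $\mu^-$ and $\mu^+$ of
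\begin{equation}
T^-=TT',\qquad T^+=T\oplus T'=\frac{T+T'}{1+TT'}.
\end{equation}
Equivalently, $L^+=L+L'$ and $L^-=L\boxplus L'$, where
\[
a\boxplus b=\ln\frac{1+e^{a+b}}{e^a+e^b}.
\]
For $s\in\{-,+\}^n$, the law $\mu^s$ describes the message for bit $s$ when all earlier bits are supplied correctly. The error probability of that bit is $e(\mu^s)$, where
\[
e(\mu)=\Pr(T<0)+\tfrac12\Pr(T=0).
\]
A block error occurs exactly when one of these errors occurs at an information bit. Hence the block error probability lies between the maximum and the sum of $e(\mu^s)$ over the information set.

The mismatched information is $I(W,V)=I(\mu)=E\log_2(1+T)$. The bounds of~\cite{AlsanTelatar} are
\begin{equation}
C_n(W,V)=2^{-n}\sum_{s\in\{-,+\}^n}\max\{I(\mu^s),0\}.
\end{equation}
We call a finitely supported law on $(-1,1]$ \emph{admissible} if $\Pr(T>0)>0$ and $\Pr(T<0)>0$. For instance, $\mu$ is admissible as soon as some output with $\ell(y)\ne0$ can be produced by both inputs.

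\section{Main Results}
Let $Q$ denote the tail function of the standard Gaussian distribution.

\begin{theorem}\label{th:main}
If $\mu$ is admissible, then
\[
C_P(W,V)=\lim_{n\to\infty}C_n(W,V).
\]
Write $C$ for this value. For $0<R<C$,
\[
\log_2\log_2\frac1{P_e(2^n,R)}=\frac n2+\frac{\sqrt n}2\,Q^{-1}\Bigl(\frac RC\Bigr)+o(\sqrt n).
\]
For $R>C$, $\liminf_n P_e(2^n,R)\ge1/2$.
\end{theorem}

\begin{theorem}\label{th:loss}
Let $\mu$ be admissible, let $\ell$ be finite, and let $I(W)>0$. Put $\ell_W(y)=\ln\bigl(W(y|0)/W(y|1)\bigr)$. If $\ell=\ell_W$ or $\ell=-\ell_W$ on the outputs that occur, then $C_P(W,V)=I(W)$. In every other case $C_P(W,V)<I(W)$.
\end{theorem}

For example, let $W$ and $V$ be binary symmetric channels with different crossover probabilities in $(0,1/2)$. Maximum-likelihood decoding is unaffected by this mismatch, whereas SC decoding no longer achieves capacity.

\section{Proof}
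\subsection{Outline}
The obstacle to a converse is that a message can be very small and still have the right sign. In that case $I(\mu^s)$ is close to $0$ although the bit is decoded correctly. We show that this situation cannot last.

There are four stages. In the bootstrapping stage we show that large and mostly correct messages lead to success. In the spreading stage we show that once $\ln|T|$ is widely spread, it has a good chance of spreading exponentially fast forever. In the randomization stage we show that such spreading turns the sign into a fair coin, however rare the wrong signs were. In the escape stage we show that small messages cannot remain concentrated. A zero-one law then combines these stages.

For small messages the two rules are nearly a product and a sum. The recursion then resembles that of a directed polymer on a hierarchical lattice~\cite{DerridaGriffiths}, for which fluctuation bounds are given in~\cite{LacoinMoreno}. Our weights are signed, and we do not use those bounds.

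\subsection{Preliminaries}
We follow the random-branch method of~\cite{Arikan}. Start from an admissible law $\mu_0$, and let $\mu_{n+1}$ be $\mu_n^+$ or $\mu_n^-$ according to independent fair coin tosses. Let $S_n$ be the number of plus steps among the first $n$. The symbols $\PP$ and $\EE$ refer to the tosses, and $\PP_\mu$ indicates $\mu_0=\mu$. The symbols $\Pr$ and $E$ refer to samples from a given law. We write $T_n$ and $L_n$ for a sample from $\mu_n$.

The operation $\boxplus$ is $1$-Lipschitz in each argument, and
\begin{equation}\label{eq:box}
|a\boxplus b|\le\min(|a|,|b|),\quad a\boxplus b\ge\min(a,b)-\ln2.
\end{equation}
Put $X=\ln|T|\in[-\infty,0]$. Then $X^-=X+X'$. One has $|t\oplus t'|\le2\max(|t|,|t'|)$, and $|t\oplus t'|\ge|t|/2$ if $|t|\ge2|t'|$. It follows that $X^+\le\max(X,X')+1$, and that
\begin{equation}\label{eq:win}
X>X'+1\ \Rightarrow\ T^+T>0\text{ and }|X^+-X|\le1.
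\end{equation}
We measure spread by the concentration function
\[
\Lambda_\mu(t)=\sup_{x\in\mathbb R}\Pr(x\le X\le x+t),
\]
which ignores an atom at $T=0$.

Let $a_+$ and $-a_-$ be the largest and smallest atoms of an admissible law. A minus step replaces $(a_+,a_-)$ by $(\max(a_+,a_-)^2,\,a_+a_-)$. A plus step applies $a\mapsto2a/(1+a^2)$ to both, and this map is $1$-Lipschitz on the logarithmic scale. Hence every $\mu_n$ is admissible, and
\begin{equation}\label{eq:gap}
|\ln(a_+/a_-)|\text{ never increases.}
\end{equation}

The identity $(1+T)(1+T')=(1+T^-)(1+T^+)$ shows that $I(\mu_n)$ is a martingale, as observed in~\cite{Alsan}. So
\[
h(\mu)=(1-I(\mu))\ln2=E\ln(1+e^{-L})
\]
defines a nonnegative martingale $h(\mu_n)$. Note that $\Pr(L\le-a)\le h(\mu)/a$ for $a>0$.

\begin{definition}
The \emph{success} event $\cG$ occurs if, for some $\lambda\in(0,1]$ and $c>0$, one has $Ee^{-\lambda L_n}\le\exp(-c2^{S_n})$ for all large $n$. The \emph{failure} event $\cF$ occurs if $e(\mu_n)\to1/2$ and $E|T_n|\to0$.
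\end{definition}

Since $e(\mu)\le Ee^{-\lambda L}$, these events are almost surely disjoint. By the Markov property and L\'evy's zero-one law, $\PP_{\mu_n}(\cG)$ converges almost surely to the indicator of $\cG$. The same holds for $\cF$.

\subsection{Bootstrapping}
The first lemma is a form of the bootstrapping argument of~\cite{ArikanTelatar,TanakaMori}.

\begin{lemma}\label{lem:boot}
If $Ee^{-\lambda L}\le2^{-y}$ with $\lambda\in(0,1]$ and $y>0$, then $\PP_\mu(\cG)\ge1-4/y$.
\end{lemma}
\begin{IEEEproof}
Let $y_n=-\log_2Ee^{-\lambda L_n}$. A plus step doubles $y_n$. By~\eqref{eq:box}, a minus step lowers it by at most $2$. Therefore $2^{-S_n}y_n\ge y-\Xi$, where $\Xi$ is the sum of $2^{1-S_i}$ over all minus steps $i$. On average one minus step is taken at each value of $S_i$, so $\EE\Xi=4$. The event $\Xi<y$ implies $\cG$.
\end{IEEEproof}

Under mismatch, wrong messages may be much larger than right ones. Some work is thus needed to obtain a small exponential moment.

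\begin{proposition}\label{prop:success}
For every $K\ge1$ there are $A,\delta>0$ with $K/A\le\delta/2$ such that $h(\mu)\le K$ and $\Pr(L<A)\le\delta$ imply $\PP_\mu(\cG)\ge1/2$.
\end{proposition}
\begin{IEEEproof}
Take $k_0$ large in terms of $K$, and put $A=2^{5k_0}$ and $\delta=2^{-3k_0}$. Cut the steps into blocks $j=0,1,\ldots$ of lengths $k_j=k_0+9j$. Let $s_j$ be the number of plus steps in block $j$. By the maximal inequality and Hoeffding's inequality, with probability at least $1/2$ we have $\sup_nh(\mu_n)\le4K$ and $s_j\ge k_j/3$ for all $j$. We work on this event.

Choose $B_0>0$ with $L\ge-B_0$, and set
\[
A_0=A,\quad A_{j+1}=2^{s_j}A_j/4,\quad B_{j+1}=2^{s_j}B_j.
\]
Then $A_j\ge2^{5k_j}$ by induction. At the start of block $j$ we have $L\ge-B_j$. Let $p_j=\Pr(L<A_j)$ at that time.

The output $L^{\rm out}$ of block $j$ is a function of $2^{k_j}$ independent inputs $L^{(i)}$, and is $1$-Lipschitz in each. If all inputs are at least $A_j$, then~\eqref{eq:box} gives $L^{\rm out}\ge2^{s_j}(A_j-k_j\ln2)$. In general, therefore,
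\begin{equation}\label{eq:damage}
L^{\rm out}\ge2^{s_j}A_j/2-\sum_i\max(A_j-L^{(i)},0).
\end{equation}
This is at least $A_{j+1}$ if no input is below $-A_j$ and at most one is below $A_j$. Hence
\[
p_{j+1}\le(2^{k_j}p_j)^2+2^{k_j}\cdot4K/A_j,
\]
and $p_j\le2^{-3k_j}$ follows by induction.

Now let $\lambda_j=1/(A_j+B_j)$. Each term of the sum in~\eqref{eq:damage} is at most $1/\lambda_j$, and is nonzero with probability $p_j$. So
\[
\ln Ee^{-\lambda_jL^{\rm out}}\le-\frac{2^{s_j}}{2(1+B_j/A_j)}+2\cdot2^{k_j}p_j.
\]
The right-hand side tends to $-\infty$, because $2^{s_j}\ge8^j$ and $B_j/A_j=4^jB_0/A_0$. By Lemma~\ref{lem:boot}, $\PP_{\mu_n}(\cG)\to1$ along the ends of the blocks. Thus $\cG$ occurs almost surely on our event.
\end{IEEEproof}

\subsection{Spreading}
A plus step nearly takes the maximum of $X$ and $X'$, unless the two are close and cancel. To keep track of cancellations we mark each sample as \emph{regular} or \emph{spoilt}, as follows.
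\begin{enumerate}
\item Initially all samples are regular.
\item The output of a minus step is spoilt if and only if both inputs are.
\item The output of a plus step is regular if and only if both inputs have $T=0$, or one input is regular and its $X$ exceeds that of the other by more than $1$.
\end{enumerate}
Let $\eta$ be the probability of being spoilt. For a small $\alpha\in(0,1)$, to be chosen, put
\begin{gather*}
\bar F(x)=\Pr(\text{regular},\ X>x),\qquad f=\bar F^\alpha,\\
q(t)=\sup_x\bigl(f(x)-f(x+t)\bigr).
\end{gather*}
The function $q$ is nondecreasing and subadditive, and $\bar F(x)-\bar F(x+t)\le q(t)/\alpha$. Consequently
\begin{equation}\label{eq:eta}
\eta^-=\eta^2,\qquad\eta^+\le2\eta+q(3)/\alpha.
\end{equation}

\begin{lemma}\label{lem:step}
There are constants $\alpha,\varepsilon_0>0$ such that, if $\eta\le\varepsilon_0$, then for all $t>0$
\[
q^-(t)\le2^\alpha q(t),\qquad q^+(t)\le2^\alpha q(t+2).
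\]
If also $q(t+2)\le\varepsilon_0$, then a minus step followed by a plus step gives $q^{-+}(t)\le2^{-7\alpha}q(t+2)$.
\end{lemma}
\begin{IEEEproof}
Put $u_0=2^{-44}$. Choose $\alpha$ so small that
\[
2^{\alpha-1}(1+u_0^{\alpha/2})<2^{-9\alpha},\qquad1-u_0/8\le2^{-9\alpha}.
\]
The first inequality is possible because its left side is $2^{-10\alpha+O(\alpha^2)}$. The constant $\varepsilon_0$ is then taken small in terms of $\alpha$.

\emph{Minus step.} Let $\mu_r$ and $\mu_s$ be the laws of $X$ restricted to regular and to spoilt samples with $X$ finite, and let $\omega=\mu_r+2\mu_s$. Fix $x$ such that
\[
u=\bar F^-(x)=\int\bar F(x-y)\,\omega(dy)>0.
\]
H\"older's inequality gives
\[
\int\bar F(x-y)^{1-\alpha}f(x+t-y)\,\omega(dy)\le u^{1-\alpha}f^-(x+t).
\]
Hence
\[
f^-(x)-f^-(x+t)\le q(t)\,u^{\alpha-1}\!\int\bar F(x-y)^{1-\alpha}\omega(dy).
\]
We bound the last integral by further uses of H\"older's inequality. The measure $2\mu_s$ contributes at most $(2\eta)^\alpha u^{1-\alpha}$. Let $w\le u$ be the probability that two samples are both regular and $X+X'>x$. Then $\mu_r$ contributes at most $w^{1-\alpha}$.

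For a second bound, split $\mu_r$ at $x/2$. The part $y>x/2$ has mass $\bar F(x/2)\le\sqrt w$. By symmetry it accounts for a share $w_1\ge w/2$ of $w$. So the contribution of $\mu_r$ is at most
\[
w^{\alpha/2}w_1^{1-\alpha}+(w-w_1)^{1-\alpha}\le(w/2)^{1-\alpha}(1+w^{\alpha/2}),
\]
since the left side decreases in $w_1\ge w/2$. For small $\varepsilon_0$ we conclude that
\begin{equation}\label{eq:minus}
f^-(x)-f^-(x+t)\le
\begin{cases}2^\alpha q(t)&\text{always},\\2^{-9\alpha}q(t)&\text{if }\bar F^-(x)\le u_0.\end{cases}
\end{equation}

\emph{Plus step.} Let
\[
\bar H(x)=2\int_{y>x}\Pr(X'<y-1)\,\mu_r(dy).
\]
By~\eqref{eq:win}, $\bar H(x+1)\le\bar F^+(x)\le\bar H(x-1)$. With $y(z)=\inf\{y:\bar F(y)\le z\}$ we can write $\bar H=\psi(\bar F)$, where
\[
\psi(s)=2\int_0^s\Pr\bigl(X'<y(z)-1\bigr)\,dz.
\]
The integrand is nonincreasing. It lies between $1-z-\varepsilon$ and $1-z$, where $\varepsilon=\eta+q(2)/\alpha$. Put $\bar\psi(s)=\psi(s)/s\le2$. Where $\psi>0$ we have
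\[
\frac{d(\psi^\alpha)}{d(s^\alpha)}=\bar\psi^\alpha\,\frac{\psi'}{\bar\psi}\le2^\alpha\frac{\psi'}{\bar\psi}.
\]
The ratio $\psi'/\bar\psi$ is at most $1$. If $s\ge u_0/2$ and $\varepsilon\le u_0/8$, it is at most
\[
\frac{1-s}{1-s/2-\varepsilon}\le1-\frac s4\le2^{-9\alpha}.
\]
Therefore
\begin{equation}\label{eq:plus}
f^+(x)-f^+(x+t)\le2^\alpha\bigl(f(x-1)-f(x+t+1)\bigr),
\end{equation}
with an extra factor $2^{-9\alpha}$ if $\bar F(x+t+1)\ge u_0/2$ and $\varepsilon\le u_0/8$.

\emph{Both steps.} Apply~\eqref{eq:plus} to the output of the minus step. If $\bar F^-(x-1)\le u_0$, we gain the factor $2^{-9\alpha}$ in~\eqref{eq:minus}. Otherwise we use $q^-(t+2)\le2\varepsilon_0$. For small $\varepsilon_0$ this gives $\bar F^-(x+t+1)\ge u_0/2$ and $\varepsilon\le u_0/8$, so we gain the factor in~\eqref{eq:plus}. In both cases the total factor is at most $2^{-7\alpha}$.
\end{IEEEproof}

\begin{proposition}\label{prop:spread}
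There is a constant $\Lambda_0>0$ such that, if $\Lambda_\mu(1)\le\Lambda_0$, then with probability at least $1/2$ the sequence $\Lambda_{\mu_n}(1)$ tends to zero exponentially fast.
\end{proposition}
\begin{IEEEproof}
Choose $\gamma\in(0,1/2]$ so small that
\[
\theta=\tfrac34\,2^{2\alpha\gamma}+\tfrac14\,2^{-7\alpha\gamma}<1,
\]
and then $m\ge2$ with $2^\gamma\theta^m\le1/2$. Cut the steps into blocks of $m$ pairs, and put $t_0=4m$. Write $\eta$ and $q=q(t_0)$ for the values at the start of a block, and $\tilde\eta,\tilde q$ for those at its end. Below, $K_1$ and $K_2$ are constants.

Suppose that $\eta$ and $q$ are below a sufficiently small constant. By induction on $i$, using Lemma~\ref{lem:step} and~\eqref{eq:eta}, the following holds after $i$ steps of the block. The value of $q(\cdot)$ at $2t_0-2i$ is at most $2^{\alpha i}\cdot2q$, and the spoilt mass is at most $K_1(\eta+q)$. So Lemma~\ref{lem:step} applies throughout the block.

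It gives $\tilde q\le2q\Pi$, where $\Pi$ is a product of $m$ independent factors. Each factor equals $2^{-7\alpha}$ with probability $1/4$, and $2^{2\alpha}$ otherwise. Thus $\EE\tilde q^\gamma\le q^\gamma/2$.

By~\eqref{eq:eta}, $\tilde\eta=O(\eta^2+q)$ if the block contains a minus step. Otherwise, which has probability $4^{-m}$, $\tilde\eta\le4^m\eta+O(q)$. Since $4^{-m(1-\gamma)}\le1/4$, for small $\eta$ we get $\EE\tilde\eta^\gamma\le\eta^\gamma/2+K_2q^\gamma$.

Hence $M=\eta^\gamma+4K_2q^\gamma$ satisfies $\EE\tilde M\le\frac34M$ as long as $M$ is at most some constant $M_*$. Let $M_j$ be its value after $j$ blocks. Then $(4/3)^jM_j$, stopped when $M_j>M_*$, is a nonnegative supermartingale. Initially $\eta=0$ and $q\le(t_0\Lambda_0)^\alpha$, so $M_0\le M_*/2$ for small $\Lambda_0$. With probability at least $1/2$ the process is never stopped, and then $M_j=O((3/4)^j)$ almost surely. Finally, $\Lambda(1)\le\eta+q(2)/\alpha$ at every time.
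\end{IEEEproof}

\subsection{Randomization}
We next isolate a part of the law in which the sign is a fair coin and has little effect on the magnitude.

\begin{definition}
A law $\mu$ is \emph{$(\rho,\Delta)$-balanced} if there is a measure $\pi$ on pairs $(a,b)$, with $a>0>b$ and $|\ln|a/b||\le\Delta$, such that
\[
\nu=\int\tfrac12(\delta_a+\delta_b)\,d\pi\le\mu
\]
and, for all real $x$,
\[
J(x):=\pi\{\ln\min(a,|b|)>x\}\ge\rho\Pr(X>x+\Delta).
\]
\end{definition}

Letting $x\to-\infty$ shows that $\nu$ has mass at least $\rho\Pr(T\ne0)$. Hence a balanced law has
\begin{equation}\label{eq:half}
|e(\mu)-\tfrac12|\le(1-\rho)/2.
\end{equation}
Every admissible law is $(\rho,|\ln(a_+/a_-)|)$-balanced for some $\rho>0$. Indeed, one can take $\pi$ to be a small mass at the pair $(a_+,-a_-)$.

\begin{lemma}\label{lem:balance}
Let $\mu$ be $(\rho,\Delta)$-balanced, and let $\kappa=\Lambda_\mu(\Delta+1)$. Then $\mu^-$ is $(2\rho/(1+\rho),\Delta)$-balanced. If $\kappa<1/2$, then $\mu^+$ is $(\rho(1-2\kappa),\Delta+2)$-balanced.
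\end{lemma}
\begin{IEEEproof}
For the minus step we use $\nu\otimes\mu+(\mu-\nu)\otimes\nu\le\mu\otimes\mu$. Multiply both members of a pair from $\pi$ by a nonzero value from $2\mu-\nu$, and list the positive product first. Regarding $\mu$ and $\nu$ as laws of $X$, we obtain
\begin{align*}
J^-(x)&=\int J(x-y)\,(2\mu-\nu)(dy)\\
&\ge2\rho\Pr(X^->x+\Delta)\\
&\quad-\rho\,(\mu\otimes\nu)\{X+X'>x+\Delta\}.
\end{align*}
The two members of a pair have log-magnitudes within $\Delta$ of each other. So the last measure is at most $\int J(x-y)\mu(dy)\le J^-(x)$, which proves the first claim.

For the plus step, take $(a,b)$ from $\pi$ and $t'$ from $\mu$ with $\ln|t'|<\ln\min(a,|b|)-1$, and form $(a\oplus t',b\oplus t')$. The two orders of the inputs give disjoint parts of $\mu\otimes\mu$. By~\eqref{eq:win}, signs are preserved and each log-magnitude moves by at most $1$. The function $y\mapsto1\{y>x+1\}\Pr(X'<y-1)$ is nondecreasing, so we may use the tail bound on $J$. With $z=x+\Delta+1$ this gives
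\begin{align*}
J^+(x)&\ge2\rho\Pr(X>z,\ X'<X-\Delta-1)\\
&\ge2\rho\bigl(\Pr(X>z,\ X'\le X)-\kappa\Pr(X>z)\bigr)\\
&\ge\rho(1-2\kappa)\Pr(\max(X,X')>z).
\end{align*}
The last probability is at least $\Pr(X^+>x+\Delta+2)$.
\end{IEEEproof}

\begin{proposition}\label{prop:sign}
Almost surely, if $\Lambda_{\mu_n}(1)\to0$ exponentially fast, then $\cF$ occurs.
\end{proposition}
\begin{IEEEproof}
Let $\Delta_0$ be the initial value of $|\ln(a_+/a_-)|$. The numbers $\kappa_n=\Lambda_{\mu_n}(\Delta_0+2n+1)$ are summable. Choose $n_1$ with $\kappa_n<1/2$ for all $n\ge n_1$. By~\eqref{eq:gap}, $\mu_{n_1}$ is $(\rho,\Delta_0)$-balanced for some $\rho\in(0,1]$.

Apply Lemma~\ref{lem:balance} from then on. A minus step halves $1/\rho-1$, and a plus step divides $1/\rho$ by at worst $1-2\kappa_n$. There are infinitely many minus steps, so $\rho\to1$. By~\eqref{eq:half}, $e(\mu_n)\to1/2$. Moreover, $E|T_n|\le e^{-n}+\Lambda_{\mu_n}(n)\to0$.
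\end{IEEEproof}

\subsection{Escape from Concentration}
It remains to treat laws concentrated near one small value. Define
\[
v(\mu)=\inf_{\tau\ne0}E\min\{(T/\tau-1)^2,1\}.
\]
This is positive for admissible laws. If $v<1$ the infimum is attained, and we call a minimizer $\tau$ a \emph{center}.

\begin{lemma}\label{lem:var}
If $v=v(\mu)$ and $|\tau|$ are below a small absolute constant, then
\[
v(\mu^-)\ge2v(1-\xi),\qquad v(\mu^+)\ge\tfrac12v(1-\xi),
\]
with $\xi=O(v^{1/8}+\tau^2)$.
\end{lemma}
\begin{IEEEproof}
Changing the sign of $T$ if necessary, let $\tau>0$. Put $D=T/\tau-1$ and $\delta=v^{1/8}$. For the minus step let $w=1$ and $\tau^\circ=\tau^2$. For the plus step let $w=1/2$ and $\tau^\circ=\tau\oplus\tau$. Write the output as $\tau^\circ(1+g(D,D'))$. Then $g$ is symmetric and $g(0,0)=0$. For $|D'|\le1/2$ it is nondecreasing in $D$, and
\begin{equation}\label{eq:slope}
\partial g/\partial D=w\bigl(1+O(|D'|+\tau^2)\bigr)\quad\text{for }|D|\le1.
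\end{equation}

We may assume that the new value $v^\circ$ is at most $2v$. Let the new center be $\tau^\circ(1+a)$. By Markov's inequality, with positive probability $D$, $D'$ and $(g-a)/(1+a)$ are all $O(\sqrt v)$. Hence $a=O(\sqrt v)$, and
\[
v^\circ\ge(1-O(\sqrt v))\,E\min\{(g-a)^2,1\}.
\]
Put $v_1=E[D^2;|D|\le\delta]$. We bound this expectation on three disjoint events.

The first event is $|D|,|D'|\le\delta$, which has probability $1-O(v^{3/4})$. Optimality of $\tau$ gives $E[D(1+D);|D|<1]=0$. Therefore $E[D;|D|\le\delta]=O(v/\delta)$, and the conditional variance of $D$ is at least $v_1-O(v^{7/4})$. The conditional variance of $g$ is at least the sum of the variances of its conditional expectations given $D$ and given $D'$. By~\eqref{eq:slope}, this event contributes at least $2w^2(1-O(\delta+\tau^2))v_1-O(v^{7/4})$.

The second event is $|D|>\delta$, $|D'|\le\delta^2$. The condition on $D'$ has probability at least $1-\sqrt v$, and it implies $g(0,D')-a=O(\delta^2)$. By monotonicity and~\eqref{eq:slope},
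\[
|g-a|\ge w\bigl(1-O(\delta+\tau^2)\bigr)\min(|D|,1).
\]
So this event contributes at least $w^2(1-O(\delta+\tau^2))(v-v_1)$. The third event, with $D$ and $D'$ exchanged, contributes the same. The total is at least $2w^2v(1-O(\delta+\tau^2))$.
\end{IEEEproof}

We will use the Kolmogorov--Rogozin inequality~\cite{Rogozin} in the following form. Suppose that a real random variable lies in each closed interval of length $\varepsilon$ with probability at most $1-\beta$. Then a sum of $k$ independent copies lies in each such interval with probability $O((k\beta)^{-1/2})$, with an absolute constant.

\begin{proposition}\label{prop:failure}
For all $A,\delta>0$ there is $c>0$ such that $\PP_\mu(\cF)\ge c$ for every admissible $\mu$ with $\Pr(|L|\le A)\ge\delta$.
\end{proposition}
\begin{IEEEproof}
Fix small absolute constants $v_0$ and $\tau_0$. We pass through four steps, each of which succeeds with probability bounded below in terms of $A$ and $\delta$ only.

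\emph{Step 1.} A run of minus steps of bounded length gives $\Pr(|T|\le\tau_0/8)\ge3/4$.

\emph{Step 2.} We reach a law with
\begin{equation}\label{eq:target}
v>v_0,\qquad\Pr(|T|\le1/2)\ge3/4.
\end{equation}
If~\eqref{eq:target} does not already hold, then $v\le v_0$ and a center satisfies $|\tau|\le\tau_0/4$. Run the process until the first time $\sigma$ at which $v_n>v_0$ or $|\tau_n|>\tau_0$. Here $\tau_n$ is a center of $\mu_n$, except that we take $\tau_\sigma=\tau^\circ$, as in Lemma~\ref{lem:var}, if $v_\sigma>v_0$.

For $n<\sigma$, the law $\mu_{n+1}$ has mass at least $3/4$ within relative distance $1/20$ of $\tau^\circ$. So $|\tau_{n+1}|\le1.2|\tau^\circ|$, and the conditional mean of $|\tau_{n+1}|^{1/2}$ is at most $0.9|\tau_n|^{1/2}$. By the maximal inequality, we stop with $|\tau_\sigma|>\tau_0$ with probability at most $1/2$.

Next consider
\[
\Theta_n=\ln v_n+v_n^{1/16}-|\tau_n|^{1/2}.
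\]
By Lemma~\ref{lem:var}, its expected increment before $\sigma$ is at least
\[
\bigl(\cosh\tfrac{\ln2}{16}-1\bigr)v_n^{1/16}+0.1|\tau_n|^{1/2}-O(v_n^{1/8}+\tau_n^2),
\]
which is nonnegative for small $v_0,\tau_0$. The stopped process is a submartingale bounded above, so it converges almost surely to a finite limit. But every minus step before $\sigma$ raises $\Theta_n$ by at least $1/2$. Hence $\sigma<\infty$ almost surely, and~\eqref{eq:target} holds at time $\sigma$ with probability at least $1/2$.

\emph{Step 3.} For a constant $\varepsilon$ small in terms of $v_0$, a law $\mu$ satisfying~\eqref{eq:target} has $\Lambda_\mu(\varepsilon)\le1-\varepsilon$ or $\Lambda_{\mu^+}(\varepsilon)\le1-\varepsilon$. Indeed, suppose that $|T|\in[t,te^\varepsilon]$ with probability more than $1-\varepsilon$. Then $t\le1/2$. Since $v>v_0$, each sign has probability at least $v_0/2$ within this range. Two such inputs of equal sign give $|T^+|\ge t$, and two of opposite sign give $|T^+|\le t/4$. Each case has probability at least $v_0^2/2\ge\varepsilon$, which proves the claim.

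\emph{Step 4.} From a law with $\Lambda(\varepsilon)\le1-\varepsilon$, a run of minus steps of bounded length gives $\Lambda(1)\le\Lambda_0$. If $\Pr(T=0)\ge\varepsilon/2$, this holds because $\Pr(T\ne0)$ becomes small. Otherwise it follows from the Kolmogorov--Rogozin inequality, applied to $X$ conditioned on $T\ne0$.

Propositions~\ref{prop:spread} and~\ref{prop:sign} now give $\cF$ with probability at least $1/2$.
\end{IEEEproof}

\subsection{Dichotomy}
\begin{theorem}\label{th:dich}
For every admissible $\mu$, $\PP_\mu(\cG\cup\cF)=1$.
\end{theorem}
\begin{IEEEproof}
The martingale $h(\mu_n)$ is almost surely bounded. Fix an integer $K$, take $A,\delta$ from Proposition~\ref{prop:success}, and suppose that $\sup_nh(\mu_n)\le K$. At each time, either $\Pr(|L_n|\le A)\ge\delta/2$, or $\Pr(L_n<A)\le\delta/2+K/A\le\delta$. By Propositions~\ref{prop:failure} and~\ref{prop:success}, $\PP_{\mu_n}(\cG\cup\cF)$ stays bounded away from zero. The zero-one law completes the proof.
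\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
On $\cG$ we have $h(\mu_n)\le\lambda^{-1}Ee^{-\lambda L_n}\to0$, so $I(\mu_n)\to1$. On $\cF$ we have $I(\mu_n)\le\log_2(1+ET_n)\to0$. By bounded convergence, $C_n(W,V)\to C:=\PP(\cG)$.

For each $\varepsilon\in(0,1/2)$, the fraction of bits with $e(\mu^s)\le1/2-\varepsilon$ tends to $C$. For $R>C$ and large $n$, every information set therefore contains a bit with error probability above $1/2-\varepsilon$. This is the converse.

On $\cG$, eventually $\Pr(T_n>0)\ge1/2$. From then on a minus step does not decrease $\Pr(T_n<0)$, and after a plus step this probability is at least its square. Together with the definition of $\cG$, this shows that $\log_2\log_2(1/e(\mu_n))-S_n$ is bounded on $\cG$.

We finish with the central limit argument of Tanaka and Mori~\cite{TanakaMori}. The event $\cG$ can be approximated by events depending on finitely many tosses. The variable $(2S_n-n)/\sqrt n$ is asymptotically standard Gaussian and independent of each such event. Hence, for every $t$,
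\[
\PP\Bigl(e(\mu_n)\le2^{-2^{(n+t\sqrt n)/2}}\Bigr)\to C\,Q(t).
\]
Finally, $P_e(N,R)$ lies between the $\lceil NR\rceil$-th smallest of the numbers $e(\mu^s)$ and $N$ times that number. This gives the expansion for $R<C$, and hence $C_P(W,V)=C$.
\end{IEEEproof}

\subsection{Strict Loss}
\begin{IEEEproof}[Proof of Theorem~\ref{th:loss}]
Let $W_n$ be the true synthesized channel along the same branch, and let $Z$ denote the Bhattacharyya parameter. By~\cite{Arikan}, the martingale $I(W_n)$ converges almost surely to $0$ or $1$, and $Z(W_n)\to0$ in the latter case. Moreover, $Z(W^+)=Z(W)^2$, $Z(W^-)\le2Z(W)$ and $1-I(W)\le\log_2(1+Z(W))$.

By Fano's inequality, $\cG$ implies $I(W_n)\to1$. So $C_P\le I(W)$. If $\ell=\ell_W$, then $e(\mu_n)\le Z(W_n)$, and equality follows. Replacing $\ell$ by $-\ell$ does not change $\mu_n$ after the first minus step, so it does not change $C_P$.

Conversely, suppose that $C_P=I(W)$. Then $\cG$ and $\{I(W_n)\to1\}$ coincide almost surely. After every finite sequence of steps we thus have
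\begin{equation}\label{eq:equal}
\PP_{\mu_n}(\cF)=1-I(W_n)\le2Z(W_n).
\end{equation}
Fix such a sequence, with channel $\tilde W$, metric $\tilde\ell$ and message $L$. For real $r$,
\[
Ee^{-rL}=\frac12\sum_y\bigl(\tilde W(y|0)e^{-r\tilde\ell(y)}+\tilde W(y|1)e^{r\tilde\ell(y)}\bigr)\ge Z(\tilde W).
\]
Equality holds only if the true log-likelihood ratio is $2r\tilde\ell$. By admissibility, $\zeta=\min_rEe^{-rL}$ is attained. We claim that $\zeta=Z(\tilde W)$.

Suppose that $\zeta>Z(\tilde W)$, and let $A$ be the sum of the absolute values of the atoms of $L$. After $k$ plus steps, the message is a sum of $m=2^k$ copies of $L$. The law of $L$ tilted by the minimizing $r$ has mean zero. Round it to a type with denominator $m$, changing each count by at most one. This shows that the sum lies in $[-A,A]$ with probability $p\ge\zeta^me^{-o(m)}$.

Now take $j$ minus steps, where $1/p\le2^j\le2/p$. By~\eqref{eq:box}, the resulting law has $\Pr(|L|\le A)\ge1/2$. By Proposition~\ref{prop:failure}, its failure probability is bounded below independently of $k$. Its Bhattacharyya parameter, however, is at most $2^jZ(\tilde W)^m\to0$. This contradicts~\eqref{eq:equal} and proves the claim.

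The metric is therefore proportional to the true log-likelihood ratio at every node. In particular, $\ell=\kappa\ell_W$, where $\kappa\ne0$ and we may assume $\kappa>0$. Let $a>0$ be a value of $|\ell_W|$. After $k\ge1$ plus steps, the true ratio takes both of the values $2a$ and $ma$. Proportionality after one further minus step means that, for some $\kappa_m$,
\[
(\kappa x)\boxplus(\kappa y)=\kappa_m(x\boxplus y),\qquad x,y\in\{2a,ma\}.
\]
Taking $x=2a$ and $y=ma$ shows that $\kappa_m-\kappa$ is exponentially small in $m$. Taking $x=y=ma$ then gives
\[
\kappa ma-\ln2=\kappa ma-\kappa\ln2+o(1).
\]
Hence $\kappa=1$.
\end{IEEEproof}

\section{Discussion}
\subsection{Metrics of One Sign}
Suppose that $\mu$ is not admissible. Then $T_n\ge0$ from the first minus step on, and errors come only from ties. The probability $z=\Pr(T_n=0)$ follows the erasure recursion $z\mapsto2z-z^2$ or $z\mapsto z^2$. By~\cite{Arikan} it follows that
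\[
C_P(W,V)=\Pr(T\ne0).
\]
Together with Theorem~\ref{th:main}, this covers every pair $(W,V)$ of Section~II.

The conjectured formula can fail in this case. Let $W$ be noiseless, and let $V$ be a binary symmetric channel for which $T=\tau\in(0,1/16)$. Then $C_P=1$. However, $T_n$ is squared by a minus step and at most doubled by a plus step. The proof of Lemma~\ref{lem:boot}, with the two steps exchanged, gives $\lim_nC_n\le4/\log_2(1/\tau)<1$.

\subsection{Remaining Questions}
Theorem~\ref{th:main} gives no rate for the convergence of $C_n(W,V)$. The escape stage relies on the recurrence of a random walk without drift, so the convergence may be very slow. We have also assumed a finite output alphabet, and we have not shown that the block error probability tends to one above $C_P(W,V)$.

\section{Conclusion}
We have determined the mismatched capacity of polar codes under SC decoding, together with the first two terms of the double exponent of the error probability for admissible metrics. Along almost every branch, such a decoder ends up either confident and correct, or no better than a coin. As a consequence, a finite admissible metric achieves the symmetric capacity of a nontrivial channel only if it is the true log-likelihood ratio up to sign.

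\end{document}
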